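# Correctors beyond periodicity: a rigidity theorem and two sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when $-\operatorname{div}(a\nabla\,\cdot)$ has correctors if $a$ is deterministic and not periodic.

1. The corrector problem of Blanc, Le Bris and Lions is solvable for all coefficients in an algebra of functions on $\mathbb R^d$ if and only if the algebra has $d-1$ independent common periods.
2. All defects carried by a set $X\subset\mathbb Z^d$ of cells of a periodic medium admit correctors if and only if $\sum_{z\in X}(1+|z|)^{-d}<\infty$.
3. The uniform Lipschitz estimate can fail for smooth uniformly almost periodic coefficients. This answers a question of Armstrong and Shen. The exact threshold for the interior estimate is the Dini condition on their modulus.
4. Whenever $a$ homogenizes, correctors exist after renormalization by a scale-dependent $d\times d$ matrix.

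## 1. Introduction

### 1.1 Setting

Let $d\ge2$. A *field* is a measurable map $a:\mathbb R^d\to\mathbb R^{d\times d}$ with $\xi\cdot a\xi\ge\lambda|\xi|^2$ and $|a|\le\lambda^{-1}$ for some $\lambda\in(0,1]$. It need not be symmetric, and $a^*$ denotes its transpose. A function $u$ is *$a$-harmonic* if $\operatorname{div}(a\nabla u)=0$. Put

$$\|f\|_{r,x}^2=\frac1{|B_r|}\int_{B_r(x)}|f|^2,\qquad \|f\|_r=\|f\|_{r,0},\qquad \|f\|_{L^2_{\rm unif}}=\sup_x\|f\|_{1,x}.$$

The field *homogenizes* if $a(R\,\cdot)$ H-converges locally to a constant matrix $\bar a$ as $R\to\infty$. It *homogenizes uniformly* if the same holds for $a(x_k+R_k\,\cdot)$, for all $x_k$ and all $R_k\to\infty$.

A *corrector* in the direction $p$ is a function $w_p=o(|x|)$ such that $p\cdot x+w_p$ is $a$-harmonic on $\mathbb R^d$. The *large-scale Lipschitz estimate* states that, for some constant $C$,

$$\|\nabla u\|_{r,x}\le C\|\nabla u\|_{R,x}\quad\text{for all }x,\ 1\le r\le R,\text{ and }u\ a\text{-harmonic in }B_R(x).\tag{Lip}$$

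An *algebra* $\mathcal A$ is a closed, translation-invariant, unital subalgebra of the bounded uniformly continuous functions, all of whose elements have a mean: $f(R\,\cdot)\rightharpoonup\langle f\rangle\in\mathbb R$. We write

- $\mathcal A^2$ for its closure in $L^2_{\rm unif}$;
- $\mathcal A^\infty$ for the Fréchet space of functions with all derivatives in $\mathcal A$;
- $\Gamma$ for the group of periods common to all its elements.

Membership of vectors and matrices is understood entrywise. The corrector problem in $\mathcal A$ is

$$\operatorname{div}a(p+\nabla w_p)=0,\qquad \nabla w_p\in\mathcal A^2,\qquad\langle\nabla w_p\rangle=0.\tag{P}$$

### 1.2 Previous results

Periodic fields have correctors and satisfy (Lip) [AL]. Blanc, Le Bris and Lions proposed extending the periodic theory to algebras generated by non-periodic configurations of points [BLL1, BLL2]. This requires solving the corrector equation in the algebra; see the account in [BDL, §2]. The problem has since been studied one class at a time.

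*Defects.* For Hölder fields $a_{\rm per}+b$ with $b\in L^r$, $r<\infty$, correctors were constructed in [BLL3–BLL5], and rates were obtained in [BJL]. Goudey [G] obtained correctors and rates for defects that do not decay but are exponentially rare, with $O(\log R)$ of them in $B_R$. Braides, Dal Maso and Le Bris [BDL] proved that defects of density zero do not change $\bar a$, without a corrector result. They note that the corrector approach had not reached even the natural hypothesis $b(x)\to0$.

*Almost periodic fields.* Bounded correctors exist under quantitative hypotheses [K, AGK]. Define

$$\rho_a(R)=\sup_{y}\inf_{|z|\le R}\|a(\cdot+y)-a(\cdot+z)\|_\infty .$$

Armstrong and Shen [AS] proved Lipschitz estimates, including for the Dirichlet problem, when $\rho_a(R)\le C(\log R)^{-N}$ with $N>5/2$. They asked whether this can be weakened substantially, and whether the estimates hold for all uniformly almost periodic fields. They suggested that some decay might be necessary. The second question is recorded as open in [MW]. Niu, Wang, Xu and Zhuge [NWXZ] recently proved (Lip) and constructed correctors for all quasiperiodic fields that are Hölder continuous on their torus.

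### 1.3 New results

**Theorem 1 (rigidity).** *For an algebra $\mathcal A$, the following are equivalent.*

1. *Problem (P) is solvable for every field $a\in\mathcal A$ and every $p$.*
2. *Every scalar field in $\mathcal A$ homogenizes and has correctors in all directions.*
3. *Every field in $\mathcal A$ satisfies (Lip).*
4. *$\Gamma$ contains $d-1$ linearly independent vectors.*

*If (4) fails, a Baire-generic scalar field in $\mathcal A$ violates (Lip) and, if it homogenizes, has no corrector in any direction $p\in\Gamma^\perp\setminus\{0\}$. The same holds in $\mathcal A^\infty$.*

Thus no algebra with two aperiodic directions supports the full periodic theory. In particular, Hölder continuity on the torus in [NWXZ] cannot be weakened to continuity, even for Diophantine frequencies and fields that are smooth on $\mathbb R^d$.

Quantitative hypotheses are therefore needed. The next two theorems identify sharp ones. Let $Q_z=z+[0,1)^d$ and

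$$W(b)=\sum_{z\in\mathbb Z^d}\frac{\|b\|_{L^\infty(Q_z)}}{(1+|z|)^d}.$$

**Theorem 2 (rare defects).** *Let $a_0$ be a $\mathbb Z^d$-periodic field.*

*(a) If $a=a_0+b$ is a field and $W(b)<\infty$, then $a$ has a corrector $w_p$ in every direction, unique up to a constant. If $w_p^0$ is the corrector of $a_0$, then $\|\nabla w_p-\nabla w_p^0\|_R\to0$.*

*(b) If $X\subset\mathbb Z^d$ and $\sum_{z\in X}(1+|z|)^{-d}=\infty$, there is a smooth scalar function $\tau$ such that $(1+\tau)a_0$ has no corrector in any direction $p\ne0$. It is supported in $\bigcup_{z\in X}Q_z$, tends to zero at infinity, and can be taken arbitrarily small.*

*Part (a) also holds for any background $a_0$ that homogenizes, has correctors in all directions, and satisfies (Lip) together with $a_0^*$.*

So $R^d/(\log R)^{1+\epsilon}$ arbitrary defects in $B_R$ are admissible, in place of the $\log R$ of [G], whereas $R^d/\log R$ are not. No regularity or repeated shape is required of the defects.

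**Theorem 3 (almost periodic fields).**

*(a) If $a$ is uniformly almost periodic and $\int_1^\infty\rho_a(R)\,dR/R<\infty$, then $a$ satisfies (Lip), and (P) is solvable in every algebra containing $a$.*

*(b) Let $\omega:[1,\infty)\to(0,1]$ decrease to zero, with $\int_1^\infty\omega(R)\,dR/R=\infty$. There is a smooth, globally Lipschitz, symmetric, uniformly almost periodic field with $\rho_a\le\omega$ that has a nonconstant entire $a$-harmonic function of growth $o(|x|)$. For this field (Lip) fails, and some direction has no corrector.*

On the scale $(\log R)^{-N}$, the exact condition for the interior estimate is therefore $N>1$.

The last theorem describes what survives without any quantitative hypothesis.

**Theorem 4 (renormalized correctors).** *Suppose $a$ homogenizes. The entire $a$-harmonic functions of growth $O(|x|^{3/2})$ form a space of dimension $d+1$. It has a basis $1,U_1,\dots,U_d$, and there are invertible matrices $M_R$, such that $U=(U_1,\dots,U_d)$ satisfies*

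$$R^{-1}M_R^{-1}U(Rx)\longrightarrow x\quad\text{locally uniformly as }R\to\infty.\tag{1}$$

*If $a\in\mathcal A$ homogenizes uniformly, then a suitable mollification $M(x)$ of the Jacobian $DU$ is everywhere invertible, and*

$$M^{-1}DU\in\mathcal A^2,\qquad M^{-1}\partial_kM\in\mathcal A\quad(1\le k\le d).$$

The dimension count has analogues in [D, ABK]. The last assertion is a form of (P) that holds, for example, for every uniformly almost periodic field.

We treat scalar equations and interior estimates. Convergence rates are not studied here.

## 2. Standard facts

We use the following facts; see [JKO, T].

**(F1)** By the Caccioppoli and De Giorgi–Nash estimates, a sequence of solutions with a common $\lambda$ that is bounded in $L^2_{\rm loc}$ is precompact, both locally uniformly and weakly in $H^1_{\rm loc}$. Bounded entire solutions are constant. If $u$ is an entire solution and $\nabla u(R\,\cdot)\rightharpoonup p$ in $L^2_{\rm loc}$, then $u-p\cdot x$ is a corrector.

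**(F2)** Under uniform ellipticity bounds, H-convergence is local, metrizable and sequentially compact. Solutions of Dirichlet problems converge weakly, as do the fluxes of weakly convergent solutions. Uniformly close sequences have close H-limits, and a perturbation tending to zero in $L^1_{\rm loc}$ does not change the limit.

Consequently, suppose $a_k$ H-converges to $a$, and scalars $\gamma_k\in[\frac12,2]$ converge locally uniformly off a closed null set to a function $\gamma$ that is continuous there. Then $\gamma_ka_k$ H-converges to $\gamma a$.

**(F3)** Uniformly almost periodic fields homogenize [K, JKO]. They do so uniformly, since their translates are precompact in $L^\infty$.

Given $\bar a$, let $G$ be the fundamental solution, $\operatorname{div}(\bar a\nabla G)=\delta_0$. Fix a smooth probability density $\mu$ that depends only on $x\cdot(\bar a+\bar a^*)^{-1}x$ and has compact support in $B_1$. Set

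$$\mu_r=r^{-d}\mu(\cdot/r),\qquad P_ru=\int\mu_r\nabla u.$$

By the mean value property, $P_rh=\nabla h(0)$ for $\bar a$-harmonic $h$, and $G*\mu_r=G$ outside a compact subset of $B_r$.

## 3. Proof of Theorem 4

The first lemma is a compactness step in the manner of [AL].

**Lemma 5.** *Suppose $a$ homogenizes. There is $C_0$ such that, for every $\theta\in(0,\frac14]$ and $\epsilon>0$, there is $r_0\ge1$ with the following property. If $r\ge r_0$ and $u$ is $a$-harmonic in $B_r$, then*

$$|P_{\theta r}u-P_ru|\le\epsilon\|\nabla u\|_r,\qquad \|\nabla u\|_{\theta r}\le C_0|P_ru|+C_0\theta\|\nabla u\|_r.\tag{2}$$

*Proof.* Otherwise there are counterexamples with $r\to\infty$. Rescale them to functions $u_k$ on $B_1$ with mean zero and $\|\nabla u_k\|_1=1$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to an $\bar a$-harmonic function $h$. Both $P_\theta u_k$ and $P_1u_k$ tend to $\nabla h(0)$. By Caccioppoli's inequality,

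$$\limsup_k\|\nabla u_k\|_\theta\le C\theta^{-1}\|h-h(0)\|_{2\theta}\le C'(|\nabla h(0)|+\theta).$$

This is a contradiction if $C_0=2C'$. ∎

Choose $\theta\le\frac14$ with $2C_0\theta\le\theta^{3/4}$. Put $K=\max(\theta^{-1},2\lambda^{-2})$, $\epsilon=1/(2K)$ and $r_j=\theta^{-j}r_0$. Call a solution $u$ in $B_{r_j}$ *good at $j$* if $\|\nabla u\|_{r_j}\le K|P_{r_j}u|$. If $u$ is good at $j\ge1$, then (2) gives

$$|P_{r_{j-1}}u-P_{r_j}u|\le\tfrac12|P_{r_j}u|,\qquad \|\nabla u\|_{r_{j-1}}\le\tfrac K2|P_{r_j}u|\le K|P_{r_{j-1}}u|.\tag{3}$$

So $u$ is good at every smaller index.

**Existence.** Let $u_p$ solve the Dirichlet problem in $B_{r_J}$ with data $p\cdot x$. Then $\|\nabla u_p\|_{r_J}\le\lambda^{-2}|p|$, and $P_{r_J}u_p=p+o(|p|)$ as $J\to\infty$. For large $J$, every $u_p$ is therefore good at $J$, and $p\mapsto P_{r_0}u_p$ is invertible by (3).

Choose the $d$ solutions in this family with $P_{r_0}u=e_i$, and subtract their values at $0$. By (3), they satisfy $\|\nabla u\|_{r_j}\le K2^j\le K(r_j/r_0)^{1/2}$ for $j\le J$. A subsequence converges in $H^1_{\rm loc}$ as $J\to\infty$. We obtain entire solutions with

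$$U_i=O(|x|^{3/2}),\qquad U_i(0)=0,\qquad P_{r_0}U_i=e_i.\tag{4}$$

All their linear combinations are good at every $j$.

**Dimension.** Let $u=O(|x|^{3/2})$ be an entire solution. After subtracting a combination of the $U_i$, assume $P_{r_0}u=0$. If $u$ is good at $j$, then (3) forces $P_{r_j}u=0$. Hence $K|P_{r_j}u|\le\|\nabla u\|_{r_j}$ for every $j$, whether $u$ is good there or not. By (2),

$$\|\nabla u\|_{r_{j-1}}\le\theta^{3/4}\|\nabla u\|_{r_j}.$$

Since $\|\nabla u\|_{r_j}=O(\theta^{-j/2})$, iteration shows that $u$ is constant.

**Renormalization.** Put $M_R=\int\mu_{r_j}DU$ for $r_j\le R<r_{j+1}$. This matrix is invertible by (3). The $i$th component $u$ of $M_R^{-1}U$ satisfies $P_{r_j}u=e_i$ and $\|\nabla u\|_{r_{j+l}}\le K2^l$ for $l\ge0$. Every limit of $u(r_j\,\cdot)/r_j$ is thus $\bar a$-harmonic, is $O(|x|^{3/2})$, vanishes at $0$, and has gradient $e_i$ there. It equals $x_i$, which proves (1).

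**Corollary 6.** *If $a$ homogenizes and has correctors in all directions, then they are unique up to constants. Every entire solution of growth $O(|x|)$ has the form $p\cdot x+w_p+\text{const}$. In particular, entire solutions of growth $o(|x|)$ are constant.*

Indeed, $1$ and the functions $x_i+w_{e_i}$ are linearly independent, so they span the space just described.

For the last assertion of Theorem 4, let $a\in\mathcal A$. Let $\Omega$ be the closure of its translates under locally uniform convergence. It is compact by the Arzelà–Ascoli theorem.

**Lemma 7.** *If $\Phi\in C(\Omega)$, then $x\mapsto\Phi(a(x+\cdot))$ belongs to $\mathcal A$. If $a'\mapsto F^{a'}$ is continuous from $\Omega$ to $L^2_{\rm loc}$ and $F^{a(x+\cdot)}=F^a(x+\cdot)$ for all $x$, then $F^a\in\mathcal A^2$.*

*Proof.* The evaluations $a'\mapsto a'_{ij}(y)$ separate the points of $\Omega$, so the first claim follows from the Stone–Weierstrass theorem. It implies that all mollifications of $F^a$ lie in $\mathcal A$. They converge to $F^a$ in $L^2_{\rm unif}$, because the translates of $F^a$ are precompact in $L^2_{\rm loc}$. ∎

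Suppose $a$ homogenizes uniformly. Then $a_k'(R_k\,\cdot)$ H-converges to $\bar a$ for all $a_k'\in\Omega$ and $R_k\to\infty$, as one sees by approximating $a_k'$ by a translate of $a$ on $B_{R_k^2}$. So one $r_0$ works for all of $\Omega$.

The map $U^{a'}$ is uniquely determined by (4) and obeys uniform bounds. By (F1) and Caccioppoli's inequality, $a'\mapsto DU^{a'}$ is continuous into $L^2_{\rm loc}$. Put $M^{a'}=\mu_{r_0}*DU^{a'}$. Uniqueness gives

$$DU^a(x+\cdot)=M^a(x)\,DU^{a(x+\cdot)},\qquad M^a(x+y)=M^a(x)\,M^{a(x+\cdot)}(y).$$

The first identity shows that $M^a(x)$ is invertible, since the $U_i$ are independent modulo constants. The same is true for every $a'\in\Omega$. Now apply Lemma 7 to $F^{a'}=(M^{a'})^{-1}DU^{a'}$ and to $\Phi(a')=\partial_kM^{a'}(0)$. ∎

## 4. Proof of Theorem 1

If (P) is solvable for all $p$, its solutions are correctors by (F1). By (F2), every H-limit $a_\infty$ of $a(R\,\cdot)$ satisfies $a_\infty p=\langle a(p+\nabla w_p)\rangle$, so $a$ homogenizes. Thus statement (1) of the theorem implies statement (2).

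It remains to prove the generic assertions, and to show that $d-1$ independent periods imply (P) and (Lip).

### 4.1 Two aperiodic directions

Assume $\dim\Gamma^\perp\ge2$. The idea is that a small perturbation inside $\mathcal A$ can create a singularity of Meyers type [Me] at a very large scale.

**Lemma 8.** *For small $\delta>0$, let $\gamma(y)=1+\delta\frac{y_1^2-y_2^2}{y_1^2+y_2^2}$ on $\mathbb R^d$.*

*(i) There is a nonzero $\gamma$-harmonic function that is homogeneous of some degree $\nu\in(0,1)$.*

*(ii) Every entire $\gamma$-harmonic $v$ with $|v(y)|\le C|y|$ is a linear function of $y_3,\dots,y_d$. It is zero if $d=2$.*

*Proof.* In polar coordinates for $(y_1,y_2)$ we have $\gamma=1+\delta\cos2\vartheta$. Consider the eigenvalue problem $-(\gamma f')'=\nu^2\gamma f$ on the circle. By the min–max principle, its eigenvalues lie within a factor $\frac{1+\delta}{1-\delta}$ of $0,1,1,4,4,\dots$.

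At $\delta=0$, the eigenvalue $1$ is simple among even functions and among odd functions. Its derivative in $\delta$ is $\frac1\pi\int\cos2\vartheta\,(f'^2-f^2)$. This equals $-1$ for $f=\cos\vartheta$ and $+1$ for $f=\sin\vartheta$. For small $\delta>0$, therefore, $1$ is not an eigenvalue and some eigenvalue lies in $(0,1)$. The corresponding function $r^\nu f(\vartheta)$ proves (i), since the axis $\{y_1=y_2=0\}$ has zero capacity.

In (ii), each $\partial_jv$ with $j\ge3$ is a solution with $\sup_R\|\partial_jv\|_R<\infty$. It is bounded, hence constant. After subtracting a linear function we may take $d=2$. The coefficients of $v$ in the eigenbasis have the form $Ar^\nu+Br^{-\nu}$ with $\nu\ne1$, or $A+B\log r$. They are bounded by $Cr$ on $(0,\infty)$, so they vanish. ∎

It suffices to work in the open set $\mathcal U$ of scalar fields with $\lambda<\inf a\le\sup a<\lambda^{-1}$, in either $\mathcal A$ or $\mathcal A^\infty$. H-limits of such fields are symmetric, with eigenvalues in $[\lambda,\lambda^{-1}]$.

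**Lemma 9.** *Let $O\subset\mathcal U$ be open and $a\in O$. Suppose $a(x_k+R_k\,\cdot)$ H-converges to a constant $\bar a$, where $R_k\to\infty$. Let $L$ be a matrix with $L\bar aL^*=I$ whose first two rows lie in $\Gamma^\perp$. For small $\delta$ and large $k$, there are $a_k\in O$ such that $a_k(x_k+R_k\,\cdot)$ H-converges to $\gamma(Lx)\bar a$.*

Such matrices $L$ exist by the Gram–Schmidt process. In the coordinates $y=Lx$, the limit equation is the one in Lemma 8.

*Proof.* Let $\Sigma=\{(Lx)_1=(Lx)_2=0\}$, a subspace containing $\Gamma$. The function

$$\psi(x)=(\gamma(Lx)-1)\min(1,\operatorname{dist}(x,\Sigma))$$

is continuous, $\Gamma$-periodic and bounded by $\delta$.

By translation invariance, $\mathcal A$ separates two points exactly when their difference is not in $\Gamma$. The Stone–Weierstrass theorem therefore gives $f_k\in\mathcal A$ with $|f_k-\psi(\cdot-x_k)|\le1/k$ on $B_{R_k^2}(x_k)$. Truncation preserves $\mathcal A$, so we may assume $|f_k|\le\delta$ everywhere.

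Let $\phi_k$ be a mollification of $f_k$ at scale $R_k^{1/2}$. Then $\phi_k\in\mathcal A^\infty$, $|\phi_k|\le\delta$, and every derivative of $\phi_k$ of positive order tends to zero uniformly. Hence $a_k=(1+\phi_k)a$ lies in $O$ for small $\delta$ and large $k$. Finally, $1+\phi_k(x_k+R_kx)\to\gamma(Lx)$ locally uniformly off $\Sigma$, and (F2) applies. ∎

**Generic failure of (Lip).** The set of fields in $\mathcal U$ satisfying (Lip) with constant $n$ is closed. Suppose it contains a nonempty open set $O$, and take $a\in O$.

Let $a_\infty$ be an H-limit of $a(R\,\cdot)$ along a sequence $R\to\infty$. Blow up $a_\infty$ at a Lebesgue point and take a diagonal sequence. This gives $x_k$ and $R_k\to\infty$ as required in Lemma 9.

Let $v$ be the homogeneous solution for $\gamma(Lx)\bar a$. Let $v_k$ be harmonic in $B_1$ for $a_k(x_k+R_k\,\cdot)$, with boundary values $v$. Then $v_k\rightharpoonup v$, so for every $r\in(0,1)$,

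$$cr^{\nu-1}=\|\nabla v\|_r\le\liminf_k\|\nabla v_k\|_r\le Cn.$$

This is impossible. Hence (Lip) holds only on a meagre set.

**Generic absence of correctors.** Put $\eta=\lambda^2/2$. For a unit vector $p\in\Gamma^\perp$, let $S_{p,n}$ be the set of $a\in\mathcal U$ that have an entire solution $u$ with

$$|u(x)-p\cdot x|\le\eta|x|+n.\tag{5}$$

This set is closed by (F1). Countably many such sets cover all fields having a corrector in a nonzero direction of $\Gamma^\perp$. It suffices to show that the homogenizing fields in $S_{p,n}$ form a nowhere dense set.

If they do not, $S_{p,n}$ contains an open set $O$ that contains a homogenizing field. Apply Lemma 9 with $x_k=0$ and with the first row of $L$ parallel to $p$. Let $u_k$ satisfy (5) for $a_k$. A subsequence of $u_k(R_k\,\cdot)/R_k$ converges to a solution $v$ of the limit equation with $|v-p\cdot x|\le\eta|x|$.

By Lemma 8(ii), $v=c\cdot x$ with $c\cdot\bar ap=0$. But $|c-p|\le\eta$ gives $c\cdot\bar ap\ge\lambda-\eta/\lambda>0$, a contradiction.

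### 4.2 One aperiodic direction: solving (P)

After a linear change of variables, $\Gamma\supset\mathbb Z^{d-1}\times\{0\}$. Work on the cylinder $\mathcal C=\mathbb T^{d-1}\times\mathbb R$, with coordinates $(x',t)$.

Let $\Pi$ be the Fourier multiplier $\xi\otimes\xi/|\xi|^2$, where $\xi=(2\pi k,\xi_d)$ and $k\in\mathbb Z^{d-1}$. For $k=0$ the symbol is the constant $e_d\otimes e_d$. For every $k$, it extends holomorphically to $|\operatorname{Im}\xi_d|\le1$, with derivative bounded uniformly in $k$.

Thus, for $0<\kappa\le1$, the norm of $\Pi$ on $L^2(\mathcal C)$ with either weight $e^{\pm2\kappa t}$ is at most $1+C\kappa$. The same bound follows for the weight $\cosh2\kappa t$, and by duality for its reciprocal. By translation invariance, it also holds on $L^2_{\rm unif}(\mathcal C)$ with the equivalent norm

$$\sup_s\Big(\int_{\mathcal C}\frac{|H|^2}{\cosh2\kappa(t-s)}\Big)^{1/2}.$$

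The operator $\Pi$ preserves $\mathcal A^2$. Indeed, $\Pi$ composed with a mollification is convolution with a kernel in $L^2(\cosh2\kappa t)\subset L^1(\mathcal C)$. Such a convolution preserves $\mathcal A$, and mollified elements of $\mathcal A$ are dense in $\mathcal A^2$.

We have $|I-\lambda^3a|\le(1-\lambda^4)^{1/2}$. For small $\kappa$, the contraction principle therefore gives, for each $q\in\mathbb R^d$, a solution $F\in\mathcal A^2$ of

$$F=q+\Pi(I-\lambda^3a)F.$$

Since $\Pi H$ is curl-free and $\operatorname{div}\Pi H=\operatorname{div}H$, we have $F=\nabla u$ for an entire $a$-harmonic function $u$. Integrating the equation over a cross-section gives

$$\int F_j\,dx'=q_j\quad(j<d),\qquad \lambda^3\int(aF)_d\,dx'=q_d.$$

If $\langle F\rangle=0$, then $u=o(|x|)$ by (F1). Caccioppoli's inequality gives $\|F\|_R\to0$, and so $q=0$. The linear map $q\mapsto\langle F\rangle$ is therefore bijective. Choosing $q$ with $\langle F\rangle=p$ solves (P).

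### 4.3 One aperiodic direction: the Lipschitz estimate

This argument applies to any measurable $\mathbb Z^{d-1}$-periodic field. It uses lattice differences, as in [MS]. By translation and covering, it suffices to bound $\|\nabla u\|_{L^2(Q_0)}$ when $u$ is a solution in $B_R$, $R$ is large, and $\|\nabla u\|_R=1$.

For $j<d$ put $D_ju=u(\cdot+e_j)-u$. Iterated differences are solutions. The Caccioppoli and local boundedness estimates give

$$\|\nabla D^\alpha u\|_{R/2}\le CR^{-|\alpha|}\quad(|\alpha|\le d),\qquad\sup_{B_{R/2}}|D_ju|\le C.$$

Let $N=\lfloor R/(8d)\rfloor$ and $Z=(-2,2)^{d-1}\times(-N,N)$. For a function $F$ from $\mathbb Z^{d-1}$ to a normed space, telescoping in each variable gives

$$\|F(0)\|\le C\sum_{\alpha\in\{0,1\}^{d-1}}N^{|\alpha|+1-d}\sum_{z\in\{0,\dots,N\}^{d-1}}\|D^\alpha F(z)\|.$$

Apply this in $L^2(Z)$ to the translates of $\nabla u$ and of $\nabla D_ju$. We obtain

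$$\int_Z|\nabla u|^2\le CN,\qquad\int_Z|\nabla D_ju|^2\le C/N.\tag{6}$$

Take $\varphi\in C_c^\infty((-1,1)^{d-1})$ whose integer translates sum to $1$. Define $v=\sum_{z\in\mathbb Z^{d-1}}(\varphi u)(\cdot+z)$ on $\mathcal C_N=\mathbb T^{d-1}\times(-N,N)$. Then $\operatorname{div}(a\nabla v)=\operatorname{div}(ag)+f$, where, for $x'\in[0,1)^{d-1}$,

$$g=\sum_z\nabla\varphi(\cdot+z)\,(u(\cdot+z)-u),\qquad f=\sum_z\nabla\varphi(\cdot+z)\cdot a\nabla(u(\cdot+z)-u).$$

Here we used $\sum_z\nabla\varphi(\cdot+z)=0$. The bound on $D_ju$ and (6) give

$$|g|\le C,\qquad\int_{\mathcal C_N}f^2\le\frac CN,\qquad\int_{\mathcal C_N}|\nabla v|^2\le CN,\qquad\|\nabla v-\nabla u\|_{L^2(Q_0)}\le C.$$

Set $H=ag+\big(J+\int_0^tf\big)e_d$, so that $a\nabla v-H$ is divergence-free. Choose the constant $J$ to make its flux through the cross-sections zero. Averaging in $t$ gives $|J|\le C$. Hence $\int|H|^2dx'\le C$ for almost every $t$.

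Test the equation with $\zeta v$, where $\zeta(t)=e^{-\kappa|t|}-e^{-\kappa N}$. Since the flux vanishes, we may subtract the cross-sectional mean of $v$ in the term containing $\zeta'$. The Poincaré inequality on $\mathbb T^{d-1}$ then yields

$$\int\zeta\,\nabla v\cdot(a\nabla v-H)\le C\kappa\int(\zeta+e^{-\kappa N})(|\nabla v|^2+|H|^2).$$

For a fixed small $\kappa$, this gives $\int\zeta|\nabla v|^2\le C+CNe^{-\kappa N}\le C$. Thus $\|\nabla u\|_{L^2(Q_0)}\le C$, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Let $a_0$ satisfy the general hypotheses at the end of the theorem. Periodic fields do, by [AL] or §4.3. Write $u_0=p\cdot x+w_p^0$, with $|p|\le2$. By (Lip), $\|\nabla u_0\|_{L^2(Q_z)}\le C$ for every $z$.

For a field $a$ and $f\in L^2$, let $T_af=\nabla v\in L^2$ be given by $-\operatorname{div}(a\nabla v)=\operatorname{div}f$. Then $\|T_a\|\le\lambda^{-1}$ and $T_a^*=T_{a^*}$. With $T=T_{a_0}$ and $a=a_0+b$,

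$$T_a-T=TbT_a=T_abT.\tag{7}$$

We also have the kernel bound

$$\|1_{Q_x}T1_{Q_y}\|\le C(1+|x-y|)^{-d}\qquad(x,y\in\mathbb Z^d).\tag{8}$$

Indeed, when $r=|x-y|/3$ is large, (Lip) for $a_0$ and then for $a_0^*$ gives

$$\|1_{Q_x}T1_{Q_y}\|\le Cr^{-d/2}\|1_{B_r(x)}T1_{Q_y}\|=Cr^{-d/2}\|1_{Q_y}T^*1_{B_r(x)}\|\le Cr^{-d}.$$

### 5.1 An estimate at the critical weight

Let $\beta$ and $m$ be the step functions equal on $Q_z$ to $\beta_z=\|b\|_{L^\infty(Q_z)}$ and $m_z=(1+|z|)^{-d/2}$. Thus $W=W(b)=\sum\beta_zm_z^2$.

The weight $m^2$ lies just outside the Muckenhoupt class $A_2$, so weighted singular integral theory does not apply. We use a Birman–Schwinger factorization instead.

**Lemma 10.** *There is $W_0>0$, depending on $a_0$ and $\lambda$, with the following property. Let $b$ have compact support and $W\le W_0$. Put $\nabla v=T_a(b\nabla u_0)$, so that $u=u_0+v$ is $a$-harmonic. Then*

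$$\|m\beta^{1/2}\nabla u\|_{L^2}\le CW^{1/2},\qquad\|m\beta^{1/2}\nabla v\|_{L^2}\le C(\|b\|_\infty+W)W^{1/2},\tag{9}$$

*and, for $R\ge1$,*

$$\|\nabla v\|_R^2\le\frac C{R^d}\sum_{|z|\le4dR}\beta_z\int_{Q_z}|\nabla u|^2+C\sum_{|z|>4dR}\beta_zm_z^2\le C.\tag{10}$$

*Proof.* Write $b=\beta c$ with $|c|\le1$, and put $\mathcal K=\beta^{1/2}T\beta^{1/2}$. By (7), the operator $I-\mathcal Kc$ has the inverse $I+\beta^{1/2}T_a\beta^{1/2}c$, whose norm is at most $C(\lambda)$.

We claim that $\mathcal D=m\mathcal Km^{-1}-\mathcal K$ satisfies

$$\|\mathcal D\|\le C(\epsilon\|b\|_\infty+\epsilon^{-d}W)\qquad(0<\epsilon\le\tfrac12).\tag{11}$$

By (8), its $(x,y)$ block has norm at most

$$C\sqrt{\beta_x\beta_y}\,(1+|x-y|)^{-d}\,|m_x/m_y-1|.$$

Let $\ell=1+\max(|x|,|y|)$ and distinguish two cases.

- If $|x-y|\ge\epsilon\ell$, use $|m_x/m_y-1|\le\ell^{d/2}m_x$. The block norm is at most $C\epsilon^{-d}(\beta_x^{1/2}m_x)(\beta_y^{1/2}m_y)$. These blocks contribute at most $C\epsilon^{-d}W$.
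- If $0<|x-y|<\epsilon\ell$, then both $1+|x|$ and $1+|y|$ are comparable to $\ell$. The block norm is at most $C\|b\|_\infty|x-y|^{1-d}/\ell$. By Schur's test, these blocks contribute at most $C\epsilon\|b\|_\infty$.

The diagonal blocks vanish, so (11) follows.

Since $\nabla v=T(b\nabla u)$, the function $g=m\beta^{1/2}\nabla u$ satisfies

$$g=g_0+(\mathcal K+\mathcal D)cg,\qquad g_0=m\beta^{1/2}\nabla u_0,\qquad\|g_0\|_{L^2}\le CW^{1/2}.$$

Choose $\epsilon$ and then $W_0$ so that $\|(I-\mathcal Kc)^{-1}\|\,\|\mathcal D\|\le\frac12$. This gives the first bound in (9). The second follows from $g-g_0=(\mathcal K+\mathcal D)cg$ and (11) with $\epsilon=\frac12$.

For (10), split $b\nabla u$ between the cells with $|z|\le4dR$ and the others. On the first part use the $L^2$ bound for $T$. On the second use (8), the Cauchy–Schwarz inequality and (9). ∎

### 5.2 Sufficiency

Assume first that $W(b)\le W_0$. Apply Lemma 10 to the restriction of $b$ to the cells with $|z|\le N$. On each fixed ball, the resulting solutions have bounded gradients and eventually solve the same equation. Modulo constants, a subsequence converges in $H^1_{\rm loc}$ to an $a$-harmonic function $u=u_0+v$. It still satisfies (10) and $\sum_z\beta_zm_z^2\int_{Q_z}|\nabla u|^2<\infty$.

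By dominated convergence, the middle expression in (10) tends to zero. Hence $\|\nabla v\|_R\to0$.

If only $W(b)<\infty$, remove the defect from finitely many cells. This gives a field $a'$ to which the previous case applies, with solution $u'$. Adding to $u'$ a function with gradient $T_a((a-a')\nabla u')\in L^2$ produces an $a$-harmonic $u$, and again $\|\nabla u-\nabla u_0\|_R\to0$.

By (F1), $u-p\cdot x$ is a corrector. Moreover, $W(b)<\infty$ implies $b(R\,\cdot)\to0$ in $L^1_{\rm loc}$, so $a$ homogenizes. Uniqueness follows from Corollary 6. This proves (a).

### 5.3 Necessity

Now let $a_0$ be periodic, and let $\chi_j$ be the periodic correctors of $a_0^*$. There are periodic skew-symmetric matrices $\sigma_j\in H^1_{\rm loc}$ such that [JKO]

$$a_0^*(e_j+\nabla\chi_j)=\bar a^*e_j+\operatorname{div}\sigma_j.$$

Fix $\phi\in C_c^\infty((0,1)^d)$ with $0\le\phi\le1$ such that the matrix $B$ defined by

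$$(Bq)_j=\int\phi\,(e_j+\nabla\chi_j)\cdot a_0(q+\nabla w_q^0)$$

is invertible. This is possible because $B\to\bar a$ as $\phi\to1_{Q_0}$. For a sequence $t=(t_z)$ with $|t_z|\le\frac12$, put

$$a_t=\Big(1+\sum_zt_z\phi(\cdot-z)\Big)a_0.$$

The next lemma computes how distant defects change the mean slope of a solution.

**Lemma 11.** *Let $s>0$ be small, $r\ge d$ and $|q|\le2$. Let $t$ be finitely supported in $\{|z|\ge2r\}$, with $|t_z|\le s$ and $\sum|t_z|m_z^2\le2s$. Let $v$ be given by Lemma 10 for the field $a_t$ and the slope $q$. Then*

$$\Big|P_rv+\sum_zt_z\nabla^2G(z)Bq\Big|\le C(s^2+r^{-1}).$$

*Proof.* Fix $i$ and let $\psi=\partial_iG*\mu_r$. Then $\psi=\partial_iG$ outside $B_r$, and

$$|\nabla\psi|\le C(r+|x|)^{-d},\qquad|\nabla^2\psi|\le C(r+|x|)^{-d-1},\qquad\int\nabla\psi\cdot\bar a\nabla v=(P_rv)_i.$$

Test $\operatorname{div}(a_0\nabla v+b\nabla u)=0$ with $\psi+\chi_j\partial_j\psi$, summing over $j$. This is allowed because the test function has gradient in $L^2$. Integrating the $\sigma_j$ term by parts and using skew-symmetry gives

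$$\Big|(P_rv)_i+\int\partial_j\psi\,(e_j+\nabla\chi_j)\cdot b\nabla u\Big|\le C\int(|\chi|+|\sigma|)(|\nabla v|+|\nabla u|)|\nabla^2\psi|\le\frac Cr.$$

The last step uses (10) on dyadic balls.

Insert $\nabla u=\nabla u_0+\nabla v$ in the integral on the left. In the $\nabla u_0$ term, freeze $\partial_j\psi$ on each cell. This gives

$$\sum_zt_z(\nabla^2G(z)Bq)_i+O\Big(\sum_{|z|\ge2r}|z|^{-d-1}\Big),$$

and the error is $O(1/r)$. By (9), the $\nabla v$ term is at most $CW^{1/2}\|m\beta^{1/2}\nabla v\|_{L^2}\le Cs^2$. ∎

Fix a small $s$, depending only on $a_0$ and $\phi$, and put $\eta=s^2$. Let $\mathcal T$ be an arbitrarily small open ball about zero in $c_0(X)$. For a unit vector $p$, let $S_{p,n}$ now be the closed set of $t\in\mathcal T$ for which $a_t$ has a solution satisfying (5).

Countably many of these sets cover all $t$ for which $a_t$ has a corrector in some nonzero direction. By Baire's theorem, it suffices to show that each has empty interior.

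Suppose instead that $S_{p,n}$ contains the closed ball of radius $\delta\le s$ about a finitely supported $t^0$. The matrix $\nabla^2G(z)$ is invertible and homogeneous of degree $-d$; for the Laplacian it is a multiple of $|z|^{-d}(I-d\,z\otimes z/|z|^2)$. So there are $c_0>0$, depending only on $a_0$ and $\phi$, and an index $i$ such that

$$X_i=\{z\in X\setminus\{0\}:|(\nabla^2G(z)Bp)_i|\ge c_0m_z^2\}\quad\text{satisfies}\quad\sum_{z\in X_i}m_z^2=\infty.$$

Given a large $r$, we can therefore choose $t_z=\pm\delta$ on a finite subset of $X_i\cap\{|z|\ge2r\}$, and $t_z=0$ elsewhere, so that

$$s\le\sum|t_z|m_z^2\le2s,\qquad\sum t_z(\nabla^2G(z)Bp)_i\ge c_0s.\tag{12}$$

Let $\tilde u$ satisfy (5) for $a_{t^0+t}$. By part (a) and Corollary 6, $\tilde u-q\cdot x$ is a corrector for some $q$, and $|q-p|\le\eta$. Let $u=u_0+v$ be the solution of slope $q$ for $a_t$. Uniqueness gives

$$\nabla\tilde u-\nabla u=T_{a_{t^0+t}}\big((a_{t^0}-a_0)\nabla u\big).$$

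By (10), this is bounded in $L^2$ independently of $r$. Hence $P_r\tilde u-P_ru\to0$ as $r\to\infty$.

Integration by parts gives $|P_r\tilde u-p|\le C(\eta+n/r)$ and $|P_ru_0-q|\le C/r$. It follows that $|P_rv|\le C\eta+o(1)$. Lemma 11 and (12) now yield

$$c_0s\le Cs^2+o(1)\qquad(r\to\infty),$$

where $C$ depends only on $a_0$ and $\phi$. This is false for small $s$, which proves (b). ∎

The condition $W(b)<\infty$ is analogous to the hypothesis of the Teichmüller–Wittich–Belinskii theorem for planar quasiconformal maps [LV].

## 6. Proof of Theorem 3

### 6.1 The Dini condition suffices

Put $\delta(r)=\rho_a(\sqrt r)+r^{-1/2}$. This function is nonincreasing, and $\int_1^\infty\delta(r)\,dr/r<\infty$. The main step is a flux estimate that is linear in $\delta$.

**Lemma 12.** *Let $r\ge1$ and let $u$ be $a$-harmonic in $B_r$. If $\varphi\in C_c^\infty(B_r)$ and $|\nabla^k\varphi|\le r^{-k}$ for $k\le2$, then*

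$$r^{-d}\Big|\int\varphi\,(a-\bar a)\nabla u\Big|\le C\delta(r)\|\nabla u\|_r.$$

*Proof.* We use the approximate correctors and auxiliary potentials of Shen [S]. Write $[f]=\sup_x\|f\|_{r,x}$. For data in $L^2_{\rm unif}$, the equation $r^{-2}v-\operatorname{div}(a\nabla v)=f+\operatorname{div}F$ has a unique solution with $v,\nabla v\in L^2_{\rm unif}$. Testing with $e^{-\kappa|\cdot-x|/r}v$ for small $\kappa$ gives

$$r^{-1}[v]+[\nabla v]\le C(r[f]+[F]).\tag{13}$$

For a unit vector $e$, let $\chi_r$ solve $r^{-2}\chi_r-\operatorname{div}a^*(e+\nabla\chi_r)=0$. Applying (13) to differences of translates shows that $\chi_r$ and $\nabla\chi_r$ are almost periodic in $L^2_{\rm unif}$. All the means below therefore exist. Define $\bar a_r$, $q$ and $h$ by

$$\bar a_r^*e=\langle a^*(e+\nabla\chi_r)\rangle,\qquad q=a^*(e+\nabla\chi_r)-\bar a_r^*e,\qquad r^{-2}h-\Delta h=q.$$

Let $f$ be any of $\chi_r/r$, $h/r^2$ and $\nabla h/r$. It has mean zero. Applying (13) to these equations, to the derivatives of the last one, and to differences of translates gives

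$$[\nabla f]\le C/r,\qquad[f(\cdot+y)-f(\cdot+z)]\le C\|a(\cdot+y)-a(\cdot+z)\|_\infty.$$

Optimizing over $|z|\le\sqrt r$ yields $[f(\cdot+y)-f]\le C\delta(r)$ for every $y$. Averaging $y$ over larger and larger balls gives

$$r^{-1}[\chi_r]+r^{-2}[h]+r^{-1}[\nabla h]\le C\delta(r).\tag{14}$$

Normalize $u$ to have mean zero on $B_r$. Testing the equations of $u$, $\chi_r$ and $h$ gives, in turn,

$$\int\varphi\,e\cdot(a-\bar a_r)\nabla u=\int\varphi\,q\cdot\nabla u+\int\chi_r\nabla\varphi\cdot a\nabla u,$$

$$\int\varphi\,q\cdot\nabla u=-r^{-2}\int\chi_r\varphi u-\int q\cdot u\nabla\varphi,$$

$$\int q\cdot u\nabla\varphi=r^{-2}\int h\cdot u\nabla\varphi+\int\nabla h:\nabla(u\nabla\varphi).$$

By (14) and Poincaré's inequality, the lemma holds with $\bar a_r$ in place of $\bar a$.

Let $\chi'_s$ be the approximate corrector of $a$, rather than $a^*$, at scale $s$ and in the direction $e'$. Evaluate $\langle(\nabla\chi_r-\nabla\chi_s)\cdot a(e'+\nabla\chi_s')\rangle$ once with the equation of $\chi_s'$, and once with those of $\chi_r$ and $\chi_s$. The result is

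$$e\cdot(\bar a_r-\bar a_s)e'=(r^{-2}-s^{-2})\langle\chi_r\chi'_s\rangle.$$

Hence $|\bar a_r-\bar a_s|\le C\delta(r)^2$ for $r\le s\le2r$. So $\bar a_r$ has a limit $\bar a_\infty$, and

$$|\bar a_r-\bar a_\infty|\le C\sum_{k\ge0}\delta(2^kr)^2\le C\delta(r).$$

The lemma therefore holds with $\bar a_\infty$. Applying it to Dirichlet problems with linear data and letting $r\to\infty$ shows that $\bar a_\infty=\bar a$. ∎

Every $a'\in\Omega$ is a uniform limit of translates of $a$ and has the same modulus $\rho_a$. All the estimates below are thus uniform on $\Omega$.

Take $\theta$, $K$ and $r_j$ from §3. The function $\zeta=G*(\mu_{\theta r}-\mu_r)$ lies in $C_c^\infty(B_r)$ and satisfies $|\nabla^k\zeta|\le C_kr^{2-d-k}$. For a solution $u$ in $B_r$,

$$(P_{\theta r}u-P_ru)_i=\int\nabla\partial_i\zeta\cdot\bar a\nabla u=\int\nabla\partial_i\zeta\cdot(\bar a-a)\nabla u.$$

Lemma 12 gives

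$$|P_{\theta r}u-P_ru|\le C\delta(r)\|\nabla u\|_r.\tag{15}$$

**The Lipschitz estimate.** We iterate over scales, as in [ASm, AS]. Let $u$ be a solution in $B_{r_J}$, and put $E=\max_{j_0\le j\le J}\|\nabla u\|_{r_j}$. Summing (15) and using (2),

$$E\le C\|\nabla u\|_{r_J}+CE\sum_{j>j_0}\delta(r_j)+\tfrac14E.$$

For a fixed large $j_0$, this gives $E\le C\|\nabla u\|_{r_J}$. Intermediate radii, and radii in $[1,r_{j_0}]$, cost only a constant. Uniformity on $\Omega$ gives the estimate at every centre, so (Lip) holds.

**The corrector.** All combinations of the $U_i$ are good at every $j$. By (3) and (15),

$$|M_{r_j}^{-1}M_{r_{j-1}}-I|\le\min\big(\tfrac12,CK\delta(r_j)\big).$$

Thus $M_{r_j}$ converges, uniformly on $\Omega$, to an invertible matrix $M_\infty$. By (1), the map $\tilde U=M_\infty^{-1}U$ satisfies $\tilde U(x)=x+o(|x|)$.

Its Jacobian depends continuously on $a'\in\Omega$, and it commutes with translations by Corollary 6. Lemma 7 gives $D\tilde U\in\mathcal A^2$, and its mean is $I$. This solves (P) and proves (a).

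### 6.2 The counterexample

Take $d=2$ first. We pull back the Laplacian by a composition of periodic, nearly conformal dilations. For a small $c>0$, put

$$L_k=4^{4^k},\qquad\epsilon_k=c\,(\omega(L_k)-\omega(L_{k+1})),\qquad\Lambda_k=\prod_{j=1}^kL_j^{\epsilon_j}.$$

Then $\sum_{k\ge j}\epsilon_k=c\,\omega(L_j)$. The hypothesis on $\omega$ gives $\sum_j4^j\omega(L_j)=\infty$. Exchanging the order of summation gives $\sum_k4^k\epsilon_k=\infty$, so $\Lambda_k\to\infty$.

Fix a smooth nonincreasing function $h$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $k\ge1$ define

$$\Phi_k(y)=L_k^{\,\epsilon_kh(\log|y|/\log L_k)}\,y\qquad\text{on }[-L_k/2,L_k/2]^2.$$

Extend it so that $\Phi_k-\mathrm{id}$ is $L_k\mathbb Z^2$-periodic. For small $c$, this is a smooth diffeomorphism with the following properties:

- $\Phi_k(y)=L_k^{\epsilon_k}y$ for $|y|\le L_k^{1/2}$;
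- $|\Phi_k(y)-y|\le L_k^{3/4}\le L_k/4$ and $|\Phi_k(y)|\le2L_k^{\epsilon_k}|y|$ for all $y$;
- $|D\Phi_k|\le L_k^{\epsilon_k}$, and $n_k=D\Phi_k/\sqrt{\det D\Phi_k}$ satisfies $|n_k-I|\le C\epsilon_k$ and $|\nabla n_k|\le C\epsilon_kL_k^{-1/2}$.

The last item holds because, in the central square, $D\Phi_k=L_k^{\epsilon_kh}(I+\epsilon_kh'\,y\otimes y/|y|^2)$.

Let $\Psi_0=\mathrm{id}$ and $\Psi_k=\Phi_k\circ\Psi_{k-1}$, and set

$$N_k=\frac{D\Psi_k}{\sqrt{\det D\Psi_k}}=(n_k\circ\Psi_{k-1})N_{k-1},\qquad a_k=(N_k^*N_k)^{-1}.$$

The field $a_k$ is $L_k\mathbb Z^2$-periodic. By a change of variables in the Dirichlet integral, the components of $\Psi_k$ are $a_k$-harmonic.

Since $|D\Psi_{k-1}|\le\Lambda_{k-1}\le L_k^{1/2}$, we have $\|n_k\circ\Psi_{k-1}-I\|_{W^{1,\infty}}\le C\epsilon_k$. So $a_k$ converges in $W^{1,\infty}$ to a symmetric, uniformly almost periodic field $a$, and $\|a-a_j\|_\infty\le Cc\,\omega(L_{j+1})$.

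Given $R\ge1$, let $j\ge0$ be the least index with $R<L_{j+1}$. Either $j=0$ and $a_j=I$, or $a_j$ has period $L_j\le R$. For small $c$, in both cases,

$$\rho_a(R)\le2\|a-a_j\|_\infty\le\omega(R).$$

Next, $|\Psi_{k-1}(x)-x|\le L_{k-1}\le\frac14L_k^{1/2}$. On the ball $|x|\le\frac12L_k^{1/2}$ we therefore have $\Psi_k=L_k^{\epsilon_k}\Psi_{k-1}$ and $a_k=a_{k-1}$. Hence $a$ is smooth, and $\Psi_k/\Lambda_k$ is eventually independent of $k$ on each compact set. Its limit $V$ is a local diffeomorphism with $a$-harmonic components.

For $\frac12L_k^{1/2}\le|x|\le\frac12L_{k+1}^{1/2}$,

$$|V(x)|=\frac{|\Phi_k(\Psi_{k-1}(x))|}{\Lambda_k}\le\frac{4|x|}{\Lambda_{k-1}}.$$

Thus $V_1$ is a nonconstant entire solution of growth $o(|x|)$. For $d>2$, use the block field $\operatorname{diag}(a(x_1,x_2),I_{d-2})$ and the same function $V_1$.

Caccioppoli's inequality gives $\|\nabla V_1\|_R\to0$, while $\|\nabla V_1\|_1>0$. So (Lip) fails. By (F3) and Corollary 6, some direction has no corrector. ∎

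## References

[ABK] S. Armstrong, A. Bou-Rabee, T. Kuusi, *Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift*, arXiv:2404.01115.

[AGK] S. Armstrong, A. Gloria, T. Kuusi, *Bounded correctors in almost periodic homogenization*, Arch. Ration. Mech. Anal. 222 (2016).

[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).

[AS] S. Armstrong, Z. Shen, *Lipschitz estimates in almost-periodic homogenization*, Comm. Pure Appl. Math. 69 (2016); arXiv:1409.2094.

[ASm] S. Armstrong, C. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016).

[BDL] A. Braides, G. Dal Maso, C. Le Bris, *A closure theorem for Γ-convergence and H-convergence with applications to non-periodic homogenization*, Ann. Inst. H. Poincaré C 43 (2026); arXiv:2402.19031.

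[BJL] X. Blanc, M. Josien, C. Le Bris, *Precised approximations in elliptic homogenization beyond the periodic setting*, Asymptot. Anal. 116 (2020).

[BLL1] X. Blanc, C. Le Bris, P.-L. Lions, *A definition of the ground state energy for systems composed of infinitely many particles*, Comm. PDE 28 (2003).

[BLL2] X. Blanc, C. Le Bris, P.-L. Lions, *Stochastic homogenization and random lattices*, J. Math. Pures Appl. 88 (2007).

[BLL3] X. Blanc, C. Le Bris, P.-L. Lions, *A possible homogenization approach for the numerical simulation of periodic microstructures with defects*, Milan J. Math. 80 (2012).

[BLL4] X. Blanc, C. Le Bris, P.-L. Lions, *Local profiles for elliptic problems at different scales: defects in, and interfaces between periodic structures*, Comm. PDE 40 (2015).

[BLL5] X. Blanc, C. Le Bris, P.-L. Lions, *On correctors for linear elliptic homogenization in the presence of local defects*, Comm. PDE 43 (2018).

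[D] Y. Ding, *An existence theorem of harmonic functions with polynomial growth*, Proc. Amer. Math. Soc. 132 (2004).

[G] R. Goudey, *A periodic homogenization problem with defects rare at infinity*, arXiv:2109.05506.

[JKO] V. Jikov, S. Kozlov, O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[K] S. Kozlov, *Averaging of differential operators with almost periodic rapidly oscillating coefficients*, Mat. Sb. 107 (1978).

[LV] O. Lehto, K. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.

[Me] N. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[MS] J. Moser, M. Struwe, *On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus*, Bol. Soc. Brasil. Mat. 23 (1992).

[MW] P. Morfe, C. Wagner, *Diffuse interface energies with microscopic heterogeneities I: homogenization*, arXiv:2408.14914.

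[NWXZ] W. Niu, Y. Wang, Y. Xu, J. Zhuge, *Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies*, arXiv:2611.39294.

[S] Z. Shen, *Convergence rates and Hölder estimates in almost-periodic homogenization of elliptic systems*, Anal. PDE 8 (2015).

[T] L. Tartar, *The General Theory of Homogenization*, Springer, 2009.
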